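\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Open Multiplication and Commutativity in Banach Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

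\begin{abstract}
We construct a noncommutative unital complex Banach algebra whose multiplication is an open map, which answers a question of F.~Flores. The algebra is a square-zero extension of an algebra of functions on $\Z_2\times(0,1)^2$ that are Lipschitz in the $2$-adic variable and of bounded variation in the real variables. In the final section we show that the radical is unavoidable: if a unital complex Banach algebra has open multiplication, then all of its inner derivations are quasinilpotent, and so it is commutative modulo its radical. We also determine the finite-dimensional algebras with open multiplication.
\end{abstract}

\noindent\textit{2020 Mathematics Subject Classification:} 46H05, 46H20 (primary), and 46H25, 26B30, 47B47 (secondary).

\section{Introduction}

The purpose of this paper is to find out how much commutativity is forced on a unital complex Banach algebra $A$ by the requirement that its multiplication $A\times A\to A$ be an open map. This requirement says that factorizations are stable: every element close to $ab$ is the product of an element close to $a$ and an element close to $b$.

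In the 1970's, P.~J.~Cohen \cite{Cohen} and C.~Horowitz \cite{Horowitz} showed that the open mapping theorem fails for bilinear maps. For products of functions, the first results were tied to dimension. A.~Komisarski \cite{Komisarski} proved that the real algebra $C(X)$ has open multiplication exactly when the compact space $X$ is zero-dimensional. S.~Kowalczyk and M.~Turowska \cite{KT} proved openness for functions of bounded variation on an interval, and T.~Canarias, A.~Karlovich and E.~Shargorodsky \cite{CKS} extended this to functions of bounded $p$-variation. A general study was begun by S.~Draga and T.~Kania \cite{DK}, who showed that open multiplication implies topological stable rank one, and was continued by Kania and N.~Ma\'slany \cite{KM}.

All of these positive examples are commutative. In the noncommutative setting, the known results have been negative and have concerned one class of algebras at a time. E.~Behrends \cite{Behrends} treated matrix algebras, and Draga and Kania treated the algebras of operators on various Banach spaces. In a recent paper \cite{Flores}, F.~Flores showed that convolution on $\ell^1(G)$ is not open if $G$ is nonabelian or has an element of infinite order. For nonabelian $G$, his proof exhibits elements with $ab=0$ and $ba\neq0$. Flores also reduced the classification of unital algebras with \emph{uniformly} open multiplication, up to isomorphism, to the case of uniform algebras. For openness itself, he asked \cite[Section 8, Question (iii)]{Flores}:
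\begin{quote}
Can a unital complex Banach algebra with open multiplication be non-commutative?
\end{quote}
(Over the real numbers, the quaternions give a trivial example.)

Our first main result, Theorem \ref{thm:example}, is that it can. We deform the product of a commutative algebra $\B$ of functions on $\Z_2\times(0,1)^2$ by the cocycle $\partial_1f\,\partial_2g$, regarded as taking values in a $\B$-module $\M$ with a weak norm. The two kinds of variables have different roles. In the real variables we use bounded variation. This gives enough idempotents to cut away the set where a function is small, and it still leaves two nonzero derivations. The $2$-adic variable serves to separate supports, since any two elements of $\M$ can be approximated by elements with disjoint supports.

Our second main result, Theorem \ref{thm:radical}, shows that no example can be semisimple. In fact, every unital complex Banach algebra with open multiplication is commutative modulo its radical. This contains the results on matrix algebras and nonabelian group algebras mentioned above, and it applies equally to algebras without zero divisors. The two theorems complement each other closely: commutators must lie in the radical, and they need not vanish even when the radical is central and has square zero. We do not know whether a noncommutative example can be local, or semiprime.

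The paper is organized as follows. In Section 2 we give a criterion for openness and recall what we need about functions of bounded variation. In Section 3 we construct the noncommutative algebra and prove that its multiplication is open. In Section 4 we show that openness at all pairs $(x,1-x)$ is equivalent to quasinilpotence of all inner derivations. From this we deduce commutativity modulo the radical, as well as the classification in finite dimensions.

\section{Preliminaries}

All algebras are complex and unital, and $\rad A$ denotes the Jacobson radical of $A$.

\subsection{Open Multiplication and Split Pairs}

\begin{defn}[cf.\ Draga--Kania \cite{DK}]
Multiplication in a Banach algebra $A$ is {\bf open at} $(a,b)\in A\times A$ if for every $\varepsilon>0$ the set
\[
\{a'b' : \|a'-a\|<\varepsilon,\ \|b'-b\|<\varepsilon\}
\]
is a neighborhood of $ab$. We say that $A$ has {\bf open multiplication} if this holds at every pair.
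\end{defn}

This property is unchanged by passing to an equivalent norm. It is inherited by finite products, and by quotients by closed ideals, since quotient maps are open.

\begin{defn}
A pair $(a,b)\in A\times A$ is {\bf split} if there is a central idempotent $q\in A$ such that $qa$ is invertible in $qA$ and $(1-q)b$ is invertible in $(1-q)A$.
\end{defn}

The strategy of moving to a nondegenerate pair without changing the product has been used for function algebras, see \cite{CKS,KM}. We need it in the following form.

\begin{lemma}\label{lem:criterion}
Suppose that every $(a,b)\in A\times A$ is a limit of split pairs $(a',b')$ with $a'b'=ab$. Then $A$ has open multiplication.
\end{lemma}

\begin{proof}
Let $(a',b')$ be split by $q$. Let $r\in qA$ and $s\in(1-q)A$ be the inverses of $qa'$ and $(1-q)b'$. Since $q$ is central, for every $c\in A$ we have
\[
(a'+cs)(b'+rc)=a'b'+qc+c(1-q)=a'b'+c .
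\]
Hence multiplication is open at $(a',b')$. By hypothesis, every neighborhood of $(a,b)$ is a neighborhood of some such pair with $a'b'=ab$, so its image is a neighborhood of $ab$.
\end{proof}

\subsection{Functions of Bounded Variation}

Let $Q=(0,1)^2$. For a complex-valued $f\in BV(Q)$, let $V(f)$ be the total variation of the distributional derivative $Df$. Let $\nabla f=(\partial_1f,\partial_2f)$ be the density of the \emph{absolutely continuous part} of $Df$. We use the following standard facts \cite[Chapter 3]{AFP}.
\begin{itemize}
\item[(BV1)] The space $BV(Q)$ is complete for the norm $\|f\|_1+V(f)$, and $\|\nabla f\|_1\le V(f)$. The functional $V$ is lower semicontinuous for convergence in $L^1(Q)$.
\item[(BV2)] If $f,g\in BV(Q)$ are bounded, then $V(fg)\le\|f\|_\infty V(g)+\|g\|_\infty V(f)$. If $\Phi:\C\to\C$ is $L$-Lipschitz, then $V(\Phi\circ f)\le L\,V(f)$.
\item[(BV3)] (Coarea formula.) For real $u\in BV(Q)$, we have $V(u)=\int_\R V(\one_{\{u>s\}})\,ds$.
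\item[(BV4)] (Calder\'on--Zygmund.) Every $f\in BV(Q)$ is approximately differentiable almost everywhere, with approximate gradient $\nabla f$. Consequently $\nabla(fg)=f\nabla g+g\nabla f$ for bounded $f,g\in BV(Q)$, and $\nabla f=0$ almost everywhere on each level set of $f$.
\end{itemize}
In particular, $\nabla q=0$ whenever $q\in BV(Q)$ is an indicator function.

\begin{defn}
Let $\B_0=\{f\in BV(Q)\cap L^\infty(Q):\nabla f\in L^2(Q)\}$. For $f\in\B_0$, set
\[
p_0(f)=V(f)+\|\nabla f\|_2 .
\]
\end{defn}

By (BV1), (BV2) and (BV4), $\B_0$ is a commutative Banach algebra for the norm $\|f\|_\infty+p_0(f)$. For real $u\in\B_0$ and $t>0$, we put
\[
T_tu=\max\{-t,\min\{u,t\}\},\qquad \rho_t(u)=V(T_tu)+\|\one_{\{|u|\le t\}}\nabla u\|_2 .
\]
The coarea formula gives
\begin{equation}\label{eq:coarea}
V(T_tu)=\int_{-t}^{t}V(\one_{\{u>s\}})\,ds=V(u)-V(u-T_tu).
\end{equation}

\begin{lemma}\label{lem:dini}
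If $K$ is a compact set of real functions in $\B_0$, then $\sup_{u\in K}\rho_t(u)\to0$ as $t\to0$.
\end{lemma}

\begin{proof}
For fixed $u$, the quantity $\rho_t(u)$ decreases to $0$ as $t$ decreases to $0$, by Equation \eqref{eq:coarea}, (BV4) and dominated convergence. Now fix $t$ and let $v\to u$ in $\B_0$. Then $V(v)\to V(u)$, and $v-T_tv\to u-T_tu$ uniformly. So Equation \eqref{eq:coarea} and lower semicontinuity give $\limsup V(T_tv)\le V(T_tu)$. Also $\{|v|\le t\}\subseteq\{|u|\le2t\}$ as soon as $\|v-u\|_\infty\le t$. Therefore $\limsup_{v\to u}\rho_t(v)\le\rho_{2t}(u)$.

Thus, given $\varepsilon>0$, each $u\in K$ has a neighborhood on which $\rho_t<\varepsilon$ for all sufficiently small $t$. Finitely many of these neighborhoods cover $K$.
\end{proof}

\section{A Noncommutative Banach Algebra with Open Multiplication}

We first define the function algebra $\B$ and the module $\M$, and assemble them into an algebra $\A$. We then verify the hypothesis of Lemma \ref{lem:criterion} for $\A$.

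\subsection{An Algebra of Functions on $\Z_2\times Q$}

Let $\Z_2$ be the group of $2$-adic integers with its Haar probability measure, and let $\Omega=\Z_2\times Q$. For $j\ge0$, we say that a function on $\Omega$ has {\bf level $j$} if it depends on $z\in\Z_2$ only through $z\bmod2^j$. We write $E_j$ for the conditional expectation onto the functions of level $j$. It averages $z$ over the cosets of $2^j\Z_2$ and does nothing in the variable in $Q$.

\begin{defn}
For a continuous function $f:\Z_2\to\B_0$, set
\[
\osc_j(f)=\sup\{\|f(z)-f(z')\|_\infty: z\equiv z'\bmod 2^j\},\qquad \Lip(f)=\sup_{j\ge0}2^j\osc_j(f).
\]
Let $\B$ be the set of such $f$ for which $2^j\osc_j(f)\to0$ as $j\to\infty$. For $f\in\B$, define
\[
p(f)=\sup_{z\in\Z_2}p_0(f(z))+\Lip(f),\qquad \|f\|_\B=\|f\|_\infty+p(f).
\]
\end{defn}

We regard $\B$ as a subalgebra of $L^\infty(\Omega)$, and inequalities between functions are understood almost everywhere. The symbols $\partial_1,\partial_2,\nabla$ always refer to the variable in $Q$. The space $\B$ is complete and closed under complex conjugation, and
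\begin{equation}\label{eq:leibniz}
p(fg)\le\|f\|_\infty\,p(g)+\|g\|_\infty\,p(f).
\end{equation}
So $\B$ is a commutative Banach algebra. It is semisimple, because it embeds in $L^\infty(\Omega)$. An idempotent $q\in\B$ is an indicator function, so $\nabla q=0$, and
\begin{equation}\label{eq:lipidem}
\Lip(q)\le2^j\quad\text{if $q$ has level $j+1$.}
\end{equation}
Note that functions of level $j$ also have level $j+1$.

The algebra $\B$ satisfies Wiener's lemma.

\begin{lemma}\label{lem:wiener}
If $f\in\B$ and $|f|\ge c>0$, then $1/f\in\B$.
\end{lemma}

\begin{proof}
The map $\zeta\mapsto\bar\zeta/\max\{|\zeta|,c\}^2$ is Lipschitz on $\C$, so $1/f(z)\in BV(Q)$ for every $z$ by (BV2). By (BV4), its gradient is $-f(z)^{-2}\nabla f(z)\in L^2(Q)$. Thus $1/f(z)\in\B_0$. It depends continuously on $z$, by continuity of inversion in $\B_0$. Finally, $\osc_j(1/f)\le c^{-2}\osc_j(f)$.
\end{proof}

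The next lemma says that the set where a function is very small can be cut away at small cost in norm.

\begin{lemma}\label{lem:cut}
Let $a\in\B$ and $\kappa>0$, and write $t=\kappa2^{-j}$. For all sufficiently large $j$ there is an idempotent $q\in\B$ of level $j$ such that:
\begin{enumerate}
\item[(1)] $|a|\le5t$ on $\{q=1\}$, and $|a|\ge t/2$ on $\{q=0\}$;
\item[(2)] $\limsup_{j\to\infty}t\,p(q)\le\kappa$, and $\limsup_{j\to\infty}p(qa)\le5\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $j$ so large that $\osc_j(a)\le t/2$. Let $r_j$ be the supremum of $\rho_{3t}(u(z))$ over $z\in\Z_2$ and $u\in\{\re a,\im a\}$. By Lemma \ref{lem:dini}, $r_j\to0$.

Fix $u\in\{\re a,\im a\}$, and choose a point $z_\sigma$ in each coset $\sigma$ of $2^j\Z_2$. By Equation \eqref{eq:coarea}, there are $s_\sigma\in(t,2t)$ and $s'_\sigma\in(-2t,-t)$ such that
\[
V(\one_{\{u(z_\sigma)>s_\sigma\}})\le r_j/t,\qquad V(\one_{\{u(z_\sigma)>s'_\sigma\}})\le r_j/t .
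\]
Define $q_u(z)=\one_{\{s'_\sigma<u(z_\sigma)\le s_\sigma\}}$ for $z\in\sigma$. Since $\osc_j(u)\le t/2$, we have $|u|\le3t$ on $\{q_u=1\}$ and $|u|\ge t/2$ on $\{q_u=0\}$. Therefore $q=q_{\re a}\,q_{\im a}$ is an idempotent of level $j$ that satisfies (1). Moreover $V(q(z))\le4r_j/t$ for all $z$. Together with Equation \eqref{eq:lipidem}, this gives $t\,p(q)\le4r_j+\kappa$.

For $u\in\{\re a,\im a\}$ we have $qu=q\,T_{3t}u$ and $\nabla(qu)=q\nabla u$. Hence, for every $z$,
\[
p_0(q(z)u(z))\le\rho_{3t}(u(z))+3t\,V(q(z))\le13r_j .
\]
It remains to estimate $\Lip(qa)$. For $i<j$ we have $2^i\osc_i(qa)\le2^{j-1}\cdot10t=5\kappa$. For $i\ge j$ we have $\osc_i(qa)\le\osc_i(a)$, because $q$ has level $j$. Thus
\[
p(qa)\le26r_j+5\kappa+\sup_{i\ge j}2^i\osc_i(a),
\]
and (2) follows.
\end{proof}

\subsection{A Module of Martingales}

Our module is a dyadic, $L^1(Q)$-valued version of the Arens--Eells space of a metric space, for which see \cite{Weaver}.

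\begin{defn}
For $m\in L^1(\Omega)$ and $j\ge0$, set
\begin{equation}\label{eq:tail}
|m|_j=\sum_{i\ge j}2^{-i}\|E_im\|_1 .
\end{equation}
Let $\M$ be the completion of $L^1(\Omega)$ in the norm $\|m\|_\M=|m|_0$.
\end{defn}

This is a norm, by the martingale convergence theorem. The map $m\mapsto(2^{-i}E_im)_{i\ge0}$ extends to an isometry of $\M$ into $\ell^1(L^1(\Omega))$. So each $E_j$ extends to a bounded map from $\M$ to the integrable functions of level $j$, and Equation \eqref{eq:tail} defines continuous seminorms on $\M$, with $|m|_0=\|m\|_\M$. We record three properties.
\begin{itemize}
\item[(M1)] For $m\in\M$, we have $2^{-j}\|E_jm\|_1\le|m|_j$, and $|m|_j\to0$ as $j\to\infty$.
\item[(M2)] For $m\in L^1(\Omega)$, we have $|m|_j\le2^{1-j}\|m\|_1$.
\item[(M3)] If $m\in\M$ and $E_jm=0$, then $\|m\|_\M=|m|_j$.
\end{itemize}
The last one holds because $E_i=E_iE_j$ for $i\le j$.

\begin{lemma}\label{lem:module}
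Pointwise multiplication extends to a bounded action of $\B$ on $\M$. For all $f\in\B$, $m\in\M$ and $j\ge0$,
\begin{equation}\label{eq:module}
|fm|_j\le4\big(\|f\|_\infty+2^{-j}\Lip(f)\big)\,|m|_j .
\end{equation}
If $f$ has level $j$, then $E_j(fm)=fE_jm$.
\end{lemma}

\begin{proof}
By density, it is enough to consider $m\in L^1(\Omega)$, and then the last assertion is clear. For $l\ge j$, write
\[
f=E_lf+\sum_{i>l}(E_if-E_{i-1}f),\qquad \|E_if-E_{i-1}f\|_\infty\le\osc_{i-1}(f)\le2^{1-i}\Lip(f).
\]
The series converges uniformly. If $\varphi$ is bounded and has level $i\ge l$, then $E_l(\varphi m)=E_l(\varphi E_im)$. Consequently,
\[
\|E_l(fm)\|_1\le\|f\|_\infty\|E_lm\|_1+2\Lip(f)\sum_{i>l}2^{-i}\|E_im\|_1\le\|f\|_\infty\|E_lm\|_1+2\Lip(f)\,|m|_j .
\]
Multiplying by $2^{-l}$ and summing over $l\ge j$ gives Equation \eqref{eq:module}. The case $j=0$ gives $\|fm\|_\M\le4\|f\|_\B\|m\|_\M$.
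\end{proof}

\subsection{The Twisted Extension}

For $f,g\in\B$, put
\[
\omega(f,g)=\partial_1f\,\partial_2g\in L^1(\Omega)\subseteq\M .
\]
By the Cauchy--Schwarz inequality and (M2), $\|\omega(f,g)\|_\M\le2\|f\|_\B\|g\|_\B$. The Leibniz rule in (BV4) shows that $\omega$ is a Hochschild $2$-cocycle:
\begin{equation}\label{eq:cocycle}
f\,\omega(g,h)+\omega(f,gh)=\omega(fg,h)+h\,\omega(f,g).
\end{equation}
Indeed, both sides equal $f\,\partial_1g\,\partial_2h+g\,\partial_1f\,\partial_2h+h\,\partial_1f\,\partial_2g$. We now form the usual extension associated to a cocycle.

\begin{defn}\label{def:A}
Let $\A=\B\oplus\M$, with the norm $\|(f,m)\|=\|f\|_\B+\|m\|_\M$ and the {\bf twisted product}
\[
(f,m)(g,n)=\big(fg,\;fn+gm+\omega(f,g)\big).
\]
\end{defn}

\begin{prop}\label{prop:A}
Up to an equivalent norm, $\A$ is a noncommutative unital Banach algebra. Its radical is $\M$, which is central and satisfies $\M^2=0$. Moreover:
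\begin{enumerate}
\item[(1)] If $q\in\B$ is an idempotent, then $(q,0)$ is a central idempotent of $\A$. We denote it by $q$ as well, and $q(f,m)=(qf,qm)$.
\item[(2)] If, in addition, $X=(a,m)\in\A$ and $|a|\ge c>0$ on $\{q=1\}$, then $qX$ is invertible in $q\A$.
\end{enumerate}
\end{prop}

\begin{proof}
The product is associative by Equation \eqref{eq:cocycle}, has unit $(1,0)$, and satisfies $\|XY\|\le4\|X\|\,\|Y\|$. So the operator norm of left multiplication is an equivalent Banach algebra norm. Clearly $\M$ is a central ideal of square zero. It is the radical because $\A/\M\cong\B$ is semisimple. If $x_1,x_2\in\B$ are the coordinate functions of $Q$, then
\[
(x_1,0)(x_2,0)-(x_2,0)(x_1,0)=(0,1)\neq0 .
\]

Statement (1) holds because $\nabla q=0$. For (2), the function $qa+1-q$ is invertible in $\B$ by Lemma \ref{lem:wiener}. Thus $qX+1-q$ is invertible modulo the radical, and hence invertible in $\A$. Multiplying its inverse by $q$ gives the inverse of $qX$ in $q\A$.
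\end{proof}

\subsection{Openness of the Twisted Product}

Given two elements of $\A$, we will cut away the set on which both of their $\B$-components are small, and divide this set into two halves according to one binary digit of $z$. On one half we make the first element invertible, and on the other half the second. This leaves one $\M$-component free on each half. We use that freedom to make the errors invisible to $E_j$, so that (M3) applies.

\begin{prop}\label{prop:approx}
Every pair $(X,Y)\in\A\times\A$ is a limit of split pairs $(X',Y')$ with $X'Y'=XY$.
\end{prop}

\begin{proof}
Write $X=(a,m)$ and $Y=(b,n)$, so that
\[
XY=(ab,w),\qquad w=an+bm+\omega(a,b).
\]
Fix $\kappa>0$. We construct a pair $(X',Y')$ for every large $j$, suppressing the dependence on $j$ in the notation. All limits are taken as $j\to\infty$ with $X$, $Y$ and $\kappa$ fixed. We write $\alpha\lesssim\kappa$ to mean that $\limsup\alpha\le C\kappa$ for an absolute constant $C$. It suffices to arrange that $\|X'-X\|+\|Y'-Y\|\lesssim\kappa$.

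\medskip\noindent\emph{Step 1: the idempotents.}
Put $t=\kappa2^{-j}$ and $\eta=10t$. Let $q_a$ and $q_b$ be the idempotents given by Lemma \ref{lem:cut} for $a$ and $b$. Let $\chi$ be the indicator function of the set of points of $\Omega$ for which the coefficient of $2^j$ in the binary expansion of $z$ is $0$. It has level $j+1$, and it satisfies $E_j\chi=\frac12$ and $p(\chi)\le2^j$. Define
\[
e=q_aq_b,\qquad e_1=e\chi,\qquad e_2=e(1-\chi),\qquad \varphi_i=\eta^{-1}e_i\,ab\quad(i=1,2).
\]
Then $e=e_1+e_2$ has level $j$, and $E_je_i=e/2$. By Lemma \ref{lem:cut}(1),
\begin{equation}\label{eq:sup}
\|e_ia\|_\infty\le\eta/2,\qquad\|e_ib\|_\infty\le\eta/2,\qquad\|\varphi_i\|_\infty\le\eta/4 .
\end{equation}
By Equation \eqref{eq:leibniz} and Lemma \ref{lem:cut}(2),
\begin{align*}
\eta\,p(e_i)&\le10t\,\big(p(q_a)+p(q_b)+p(\chi)\big)\lesssim\kappa,\\
p(e_ia)&\le p(q_aa)+5t\,\big(p(q_b)+p(\chi)\big)\lesssim\kappa,
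\end{align*}
and likewise $p(e_ib)\lesssim\kappa$. Since $\varphi_i=\eta^{-1}(e_ia)(e_ib)$, we also have $p(\varphi_i)\le\frac12(p(e_ia)+p(e_ib))$. As $\eta\to0$, we conclude that
\begin{equation}\label{eq:Bsmall}
\|\eta e_i\|_\B+\|e_ia\|_\B+\|e_ib\|_\B+\|\varphi_i\|_\B\lesssim\kappa .
\end{equation}

\medskip\noindent\emph{Step 2: tail estimates.}
Set
\[
w_i=\eta^{-1}e_iw=(\eta^{-1}e_ia)\,n+(\eta^{-1}e_ib)\,m+\eta^{-1}e_i\,\omega(a,b).
\]
We claim that
\begin{equation}\label{eq:tails}
|em|_j\to0,\qquad|en|_j\to0,\qquad|w_i|_j\to0 .
\end{equation}
The first two statements follow from Equations \eqref{eq:lipidem} and \eqref{eq:module} and from (M1). For the third, note that
\[
\|\eta^{-1}e_ia\|_\infty+2^{-j}\Lip(\eta^{-1}e_ia)\le\frac12+\frac{p(e_ia)}{10\kappa},
\]
which remains bounded as $j\to\infty$. The same holds with $b$ in place of $a$. So Equation \eqref{eq:module} and (M1) take care of the first two terms of $w_i$. For the last term, (M2) and dominated convergence give
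\[
|\eta^{-1}e_i\,\omega(a,b)|_j\le\frac1{5\kappa}\int_{\{|a|\le5t\}}|\partial_1a\,\partial_2b|\;\longrightarrow\;\frac1{5\kappa}\int_{\{a=0\}}|\partial_1a\,\partial_2b|=0,
\]
where the final equality is (BV4). This proves the claim.

\medskip\noindent\emph{Step 3: the split pair.}
Let $g_1\in e_1L^1(\Omega)$ and $g_2\in e_2L^1(\Omega)$ be arbitrary for now. Define $X_i,Y_i\in e_i\A$ by
\begin{align*}
X_1&=(\eta e_1,\;g_1), & Y_1&=(\varphi_1,\;w_1-\eta^{-1}\varphi_1g_1),\\
X_2&=(\varphi_2,\;w_2-\eta^{-1}\varphi_2g_2), & Y_2&=(\eta e_2,\;g_2).
\end{align*}
Since $\nabla e_i=0$, the cocycle does not contribute to $X_iY_i$, and
\[
X_iY_i=(\eta\varphi_i,\eta w_i)=(e_iab,e_iw)=e_iXY .
\]
Put
\[
X'=(1-e)X+X_1+X_2,\qquad Y'=(1-e)Y+Y_1+Y_2 .
\]
As $1-e$, $e_1$ and $e_2$ are orthogonal central idempotents with sum $1$, we have $X'Y'=XY$.

Consider the idempotent $q=(1-q_a)+e_1$, for which $1-q=q_a(1-q_b)+e_2$. The $\B$-component of $X'$ equals $a$ on $\{q_a=0\}$ and equals $\eta$ on $\{e_1=1\}$. So its modulus is at least $t/2$ on $\{q=1\}$. In the same way, the $\B$-component of $Y'$ has modulus at least $t/2$ on $\{q=0\}$. By Proposition \ref{prop:A}, the pair $(X',Y')$ is split.

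Finally,
\[
X'-X=(\eta e_1+\varphi_2-ea,\;\mu),\qquad Y'-Y=(\eta e_2+\varphi_1-eb,\;\nu),
\]
where
\[
\mu=g_1-\eta^{-1}\varphi_2g_2+w_2-em,\qquad \nu=g_2-\eta^{-1}\varphi_1g_1+w_1-en .
\]
The $\B$-components have norm $\lesssim\kappa$ by Equation \eqref{eq:Bsmall}. It remains to choose $g_1$ and $g_2$ so that $\|\mu\|_\M\to0$ and $\|\nu\|_\M\to0$.

\medskip\noindent\emph{Step 4: the choice of $g_1$ and $g_2$.}
Define functions of level $j$ by
\[
k_1=E_j(em-w_2),\qquad k_2=E_j(en-w_1),\qquad \gamma_i=2\eta^{-1}E_j\varphi_i .
\]
We have $|\gamma_i|\le\frac12$ by Equation \eqref{eq:sup}. Since $e$ has level $j$, Lemma \ref{lem:module} gives $ek_i=k_i$. By (M1) and Equation \eqref{eq:tails}, $2^{-j}\|k_i\|_1\to0$. Now let
\[
h_1=\frac{k_1+\gamma_2k_2}{1-\gamma_1\gamma_2},\qquad h_2=\frac{k_2+\gamma_1k_1}{1-\gamma_1\gamma_2},\qquad g_i=2e_ih_i .
\]
The functions $h_i$ have level $j$, and they satisfy $eh_i=h_i$ and
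\[
h_1-\gamma_2h_2=k_1,\qquad h_2-\gamma_1h_1=k_2 .
\]
Moreover $E_jg_i=h_i$ and $E_j(\eta^{-1}\varphi_ig_i)=\gamma_ih_i$. It follows that $E_j\mu=E_j\nu=0$.

Pointwise, $|g_i|\le\frac83(|k_1|+|k_2|)$ and $|\eta^{-1}\varphi_ig_i|\le\frac14|g_i|$. So (M2) shows that $|g_i|_j\to0$ and $|\eta^{-1}\varphi_ig_i|_j\to0$. Combining this with Equation \eqref{eq:tails} and (M3), we obtain
\[
\|\mu\|_\M=|\mu|_j\to0,\qquad\|\nu\|_\M=|\nu|_j\to0 .
\]
Thus $\|X'-X\|+\|Y'-Y\|\lesssim\kappa$. Since $\kappa>0$ was arbitrary, the proof is complete.
\end{proof}

This gives the answer to the question of Flores.

\begin{thm}\label{thm:example}
The algebra $\A$ of Definition \ref{def:A} is a noncommutative unital complex Banach algebra with open multiplication. Its radical is central and has square zero.
\end{thm}

\begin{proof}
Combine Propositions \ref{prop:A} and \ref{prop:approx} with Lemma \ref{lem:criterion}.
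\end{proof}

\begin{rmk}
The weak norm on $\M$ is essential. Suppose that we carry out the construction with $L^1(\Omega)$ in place of $\M$, and take $X=Y=(0,1)$, so that $XY=0$. If $(f,m)(g,n)=(-\delta,0)$ with $\delta>0$, then $fg=-\delta$ and $fn+gm+\omega(f,g)=0$. The first equation gives $f=-\delta/g$. So wherever $g$ is small, $f$ is determined by $g$, and the factorization must respect the almost everywhere values of $m$ and $n$. The obstruction is seen most simply for the pair $(0,\one_S)$, $(0,\one_S)$, with $S$ of positive measure: no pair with disjointly supported $L^1$-components is close to it. In $\M$, by contrast, $2\chi$ and $2(1-\chi)$ both converge to $1$ as $j\to\infty$, by (M2) and (M3). This is what makes Step 4 possible.
\end{rmk}

\section{Commutativity Modulo the Radical}

In the algebra $\A$, all commutators lie in the radical. We now show that this is so in every Banach algebra with open multiplication. This section is independent of Section 3.

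\subsection{Pairs with Sum One and Inner Derivations}

The derivative of multiplication at $(a,b)$ is the map $(y,z)\mapsto yb+az$, whose range is $aA+Ab$. In general, openness at a point is much weaker than surjectivity of the derivative, as the pair $(0,0)$ in $\C$ shows. When $a+b=1$, we can compare two factorizations of the same element, and the two conditions turn out to be equivalent.

\begin{prop}\label{prop:comaximal}
Let $A$ be a unital Banach algebra, and let $a,b\in A$ satisfy $a+b=1$. Then multiplication is open at $(a,b)$ if and only if $aA+Ab=A$.
\end{prop}

\begin{proof}
By the theorem of Graves \cite{Graves}, a continuously differentiable map between Banach spaces is open at every point where its derivative is surjective. This proves one implication.

Conversely, suppose that multiplication is open at $(a,b)$, and let $u$ be an invertible element close to $1$. Since $a$ and $b$ commute, $bua$ is close to $ab$. So if $u$ is close enough to $1$, we can write
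\[
bua=a'b'
\]
with $a'$ and $b'$ so close to $a$ and $b$ that both $v=a+b'$ and $w=a'+bu$ are invertible. Then
\[
wa=a'a+bua=a'(a+b')=a'v,
\]
so that $w^{-1}a'=av^{-1}$. Hence $1=w^{-1}(a'+bu)=av^{-1}+w^{-1}bu$, and
\[
u^{-1}=a\,(v^{-1}u^{-1})+w^{-1}b\in aA+Ab .
\]
The linear subspace $aA+Ab$ therefore contains a neighborhood of $1$, and so it is all of $A$.
\end{proof}

For $x\in A$, let $\delta_x$ be the inner derivation $y\mapsto xy-yx$. The passage below from solvability of linear equations to the spectrum of $\delta_x$ uses the standard sequence space construction, as in the work of C.~Davis and P.~Rosenthal \cite{DR}.

\begin{thm}\label{thm:engel}
For an element $x$ of a unital Banach algebra $A$, the following conditions are equivalent.
\begin{enumerate}
\item[(i)] Multiplication is open at $(x-\lambda,x-\mu)$ for all $\lambda\neq\mu$ in $\C$.
\item[(ii)] The operator $\delta_x$ is quasinilpotent.
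\end{enumerate}
In particular, multiplication is open at $(x,1-x)$ for every $x\in A$ if and only if every inner derivation of $A$ is quasinilpotent.
\end{thm}

\begin{proof}
For $\lambda\ne\mu$, the elements $(x-\lambda)/(\mu-\lambda)$ and $(\mu-x)/(\mu-\lambda)$ have sum $1$. Rescaling the two factors does not affect openness. So, by Proposition \ref{prop:comaximal}, condition (i) is equivalent to
\begin{equation}\label{eq:onto}
(x-\lambda)A+A(x-\mu)=A\quad\text{for all }\lambda\neq\mu .
\end{equation}
If (ii) holds, then the map $y\mapsto(x-\lambda)y-y(x-\mu)=\delta_x(y)+(\mu-\lambda)y$ is invertible, and Equation \eqref{eq:onto} follows.

Now assume Equation \eqref{eq:onto}. Let $S$ and $T$ be the commuting operators on the dual space $A'$ that are adjoint to left and right multiplication by $x$. By the open mapping theorem, for each $\lambda\neq\mu$ there is a constant $C$ such that
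\begin{equation}\label{eq:below}
\|\phi\|\le C\big(\|(S-\lambda)\phi\|+\|(T-\mu)\phi\|\big)
\end{equation}
for all $\phi\in A'$. The operators $S$ and $T$ act coordinatewise on $F=\ell^\infty(A')/c_0(A')$, and Equation \eqref{eq:below} remains valid for $\phi\in F$.

Suppose that $\delta_x$ is not quasinilpotent. Then the spectrum of its adjoint $S-T$ has a boundary point $\theta\ne0$, which is an approximate eigenvalue. Thus
\[
K=\{\phi\in F:(S-T)\phi=\theta\phi\}
\]
is a nonzero closed subspace of $F$, and it is invariant under $S$. Let $\lambda$ be an approximate eigenvalue of $S|_K$, and put $\mu=\lambda-\theta$. On $K$ we have $T-\mu=S-\lambda$. So there are unit vectors in $K$ for which the right side of Equation \eqref{eq:below} is arbitrarily small. This contradiction proves (ii).

The last assertion follows, since the pairs in (i) are rescalings of pairs of the form $(y,1-y)$, and $(x,1-x)$ is a rescaling of one of the pairs in (i).
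\end{proof}

\subsection{Semisimple Algebras and Finite-Dimensional Algebras}

It is known that a Banach algebra whose inner derivations are all quasinilpotent is commutative modulo its radical; see B.~Aupetit and M.~Mathieu \cite{AM}. We include the short argument in the next proof.

\begin{thm}\label{thm:radical}
Let $A$ be a unital complex Banach algebra with open multiplication. Then every inner derivation of $A$ is quasinilpotent, every idempotent of $A$ is central, and $A/\rad A$ is commutative.
\end{thm}

\begin{proof}
The first statement follows from Theorem \ref{thm:engel}. If $q$ is an idempotent, then $\delta_q$ acts as $1$ on $qA(1-q)$ and as $-1$ on $(1-q)Aq$. So both of these spaces are zero, and $q$ is central.

Let $L$ be a maximal left ideal, and give the irreducible module $A/L$ the quotient norm. Suppose that it contains linearly independent vectors $\xi$ and $\zeta$. By Jacobson's density theorem for complex Banach algebras \cite{BD}, there are $x,y\in A$ with
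\[
x\xi=0,\qquad x\zeta=\zeta,\qquad y\xi=\zeta .
\]
Then $\delta_x^n(y)\xi=x^ny\xi=\zeta$ for all $n\ge1$, so $\delta_x$ has spectral radius at least $1$. This is impossible. Hence every irreducible module is one-dimensional, and every commutator belongs to $\rad A$.
\end{proof}

\begin{cor}
A semisimple unital complex Banach algebra with open multiplication is commutative.
\end{cor}

This applies to the algebra of bounded operators on any Banach space. It also applies to every unital Banach $*$-algebra with a faithful $*$-representation on a Hilbert space, such as a $C^*$-algebra, a twisted convolution algebra $\ell^1(G,\sigma)$, or the measure algebra of a locally compact group.

Our last result shows that the algebra of Theorem \ref{thm:example} could not have been finite-dimensional.

\begin{cor}
A finite-dimensional unital complex algebra has open multiplication if and only if it is a finite product of algebras of the form $\C[z]/(z^n)$. In particular, it is then commutative.
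\end{cor}

\begin{proof}
Suppose that multiplication is open. By Theorem \ref{thm:radical}, the algebra is $\C^k$ modulo its radical, and its idempotents are central. Lifting idempotents, we see that it is a product of local algebras, each with open multiplication. Let $R$ be the radical of one of the factors.

If $\dim R/R^2\ge2$, then this factor has a quotient $\C1\oplus W$ with $W^2=0$ and $\dim W=2$. Let $v,w$ be a basis of $W$, so that $vw=0$. An equation $(\alpha+v')(\beta+w')=\delta$, with $v',w'\in W$ and scalars $\alpha,\beta$ and $\delta\neq0$, gives $\alpha\beta\neq0$ and $\alpha w'+\beta v'=0$. This cannot happen when $(v',w')$ is close to $(v,w)$, so multiplication in the quotient is not open. Therefore $\dim R/R^2\le1$. As $R$ is nilpotent, the factor is isomorphic to some $\C[z]/(z^n)$.

Conversely, every element of $\C[z]/(z^n)$ is a unit times $z^k$ for some $0\le k\le n$. So it suffices to prove openness at the pairs $(z^k,z^l)$. Let $c$ be a small polynomial of degree less than $n$. By Rouch\'e's theorem, $z^{k+l}+c$ has exactly $k+l$ zeros in the unit disc, and they tend to $0$ as $c\to0$. Distribute these zeros between monic polynomials $P_1$ and $P_2$ of degrees $k$ and $l$, and write $z^{k+l}+c=P_1P_2U$. As $c\to0$, we have $P_1\to z^k$ and $P_2\to z^l$. Hence the polynomial $U$ tends to $1$ uniformly on the unit circle, and so coefficientwise. The factorization $P_1\cdot(P_2U)$, read modulo $z^n$, proves openness at $(z^k,z^l)$.
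\end{proof}

\end{document}
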